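\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newcommand{\proof}{\par\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill$\diamond$\par\medskip}
\newcommand{\remark}{\par\medskip\noindent{\bf Remark }}
\newcommand{\step}[1]{\par\medskip\noindent{\sc Step #1. }}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\rk}{rk}

\title{A direct proof of the existence of good divisors\\ on Mukai manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

A {\sf Fano manifold} is a smooth complex projective variety $X$ with $-K_X$
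ample. Its {\sf index} is the largest integer $i(X)$ such that
$-K_X\equiv i(X)H$ for a Cartier divisor $H$, the {\sf fundamental divisor}.
In dimension $n$, index at least $n$ occurs only for projective spaces and
quadrics, and the manifolds of index $n-1$ are listed in \cite{Fu}. Those of
index $n-2$ are the {\sf Mukai manifolds}. Their classification, \cite{Mu}
(see also \cite{BKM}), starts from the following theorem of Mella,
\cite{Me1} \cite{Me2}, of which we give a simpler proof.

\medskip\noindent{\bf Theorem 1} {\it If $X$ is a Fano manifold of dimension
$n$ and index $n-2$, with fundamental divisor $H$, then $|H|$ is not empty and
its general member is smooth.}
\medskip

The case $n=3$ is due to Shokurov, \cite{Sh}. Reid, \cite{Re}, brought
Kawamata's base point free method to the problem, and it was developed by
Wilson \cite{Wi}, Alexeev \cite{Al} and Prokhorov \cite{Pr}. The proofs in
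arbitrary dimension descend through a chain of possibly singular sections of
$X$. At each stage they use the theory of minimal centers, \cite{Ka1}, a
subadjunction theorem, and a nonvanishing result on the center. Mella uses
subadjunction in codimension two, \cite{Ka2}, together with Helmke's
induction in \cite{Me1}, and with Saint-Donat's results on K3 surfaces,
\cite{SD}, in \cite{Me2}. Ambro, \cite{Am}, obtains Theorem 1 for $n\geq4$
from general subadjunction, \cite{Ka3}, which rests on the positivity of Hodge
bundles. These papers also treat singular $X$, which we do not.

The proof below needs no subadjunction theorem, no minimal centers, no
induction on $X$ and no K3 surfaces, and it is the same for all $n\geq3$.
Beyond basic algebraic geometry it uses only resolution of singularities and
Kawamata--Viehweg vanishing. We show the following, and Theorem 1 comes out of
a count of parameters.

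\medskip\noindent{\bf Theorem 2} {\it For $X$ and $H$ as above and general
$H_1,\dots,H_{n-1}\in|H|$, the pair $(X,H_1+\dots+H_{n-1})$ is log
canonical.}
\medskip

The task is to show that a center $Z$ of a log canonical divisor $D\equiv cH$
does not lie in the base locus of $|H|$. When $c<\cod Z-1$ this is
\cite[Lemma 2.1]{Me1}, proved by counting the roots of a Hilbert polynomial.
Subadjunction is used in the earlier proofs to get past this range. Our point
is that the vanishing theorem also bounds the {\it mean} of the roots
(Lemma \ref{mean}). This extends the count to $c<\min\{\cod Z,n-1\}$, and with
that range the whole argument can be run on $X$ itself.

Several ingredients are borrowed. The perturbation in Proposition \ref{main}
is the usual one, and so is the identification of sections on the exceptional
divisor with sections on the center, see \cite{Re}, \cite{Ka1},
\cite[2.5, 2.6]{Ei}. Vanishing on a divisor lying over a curve is familiar from
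work on Fujita's conjecture such as \cite{EL}. Statements close to
Proposition \ref{main} are derived from subadjunction in
\cite[Lemma 5.3]{Am}. The divisor $H_1+\dots+H_{n-1}$ appears in the last step
of \cite{Me2}, where the base locus is already known to be a point. Finally,
the connectedness argument in Section 3 extends the one that excludes fixed
components in \cite{Me1} and \cite{Am}.

\section{Preliminary results}

We work over $\mathbf C$. Varieties are reduced and irreducible, $\equiv$ is
numerical equivalence, and $\cod$ is codimension in $X$. Throughout, $X$ is a
smooth projective variety of dimension $n\geq3$ and $H$ is an ample Cartier
divisor with $-K_X\equiv(n-2)H$. The base locus $\Bs|H|$ is regarded as a
closed set.

\begin{Definition}\rm
Let $\mu:Y\to X$ be a birational morphism with $Y$ smooth, and $F\subset Y$ a
prime divisor. Write $a(F)$ for the coefficient of $F$ in $K_Y-\mu^*K_X$. For
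an effective $\Q$-divisor $D$ on $X$, write $\ord_FD$ for the coefficient of
$F$ in $\mu^*D$. The pair $(X,D)$ is {\sf log canonical} (LC) if
$$\ord_FD\leq a(F)+1$$
for all such $F$. If moreover equality holds for some $F$, the closure of
$\mu(F)$ is called a {\sf center} of $(X,D)$.
\end{Definition}

The LC condition can be tested on the divisors of one log resolution. In
particular it holds on any open set where $D$ is a reduced simple normal
crossing divisor, \cite[2.31, 2.32]{KM}. By a {\sf fractional boundary} we mean
a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.

\begin{Theorem}[Kawamata--Viehweg, {\cite[2.64]{KM}}]\label{KV}
Let $M$ be a Cartier divisor on a smooth projective variety $Y$. If
$M-K_Y-\Delta$ is ample for some fractional boundary $\Delta$, then
$H^i(Y,M)=0$ for $i>0$.
\end{Theorem}

The next two lemmas are standard computations (for the first, compare
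\cite{Al}).

\begin{Lemma}\label{rr}
$h^0(X,H)=n+H^n/2$.
\end{Lemma}
\proof Let $q(t)=\chi(X,tH)$. By Kodaira vanishing $q(t)=h^0(X,tH)$ for
integers $t>2-n$. Hence $q(0)=1$, and $q$ is the product of
$(t+1)\cdots(t+n-3)$ and a cubic. Serre duality gives $q(2-n-t)=(-1)^nq(t)$, so
the cubic is an odd function of $2t+n-2$. It is then determined by $q(0)$ and
the leading coefficient $H^n/n!$ of $q$:
$$q(t)=(t+1)\cdots(t+n-3)\,(2t+n-2)
\left(\frac{H^n}{2\cdot n!}\,t(t+n-2)+\frac1{(n-2)!}\right).$$
Now put $t=1$.
\eproof

\begin{Lemma}\label{local}
Let $S_1,\dots,S_k$ be effective divisors containing a subvariety
$\Gamma\subset X$ of codimension $e$. Let $r$ be the rank of the differentials
of their local equations at a general point of $\Gamma$. Suppose that
$(X,\sum c_jS_j)$ is LC, with $c_j\geq0$, and put $c=\sum c_j$. Then
$$c\leq\frac{e+r}2\leq e,$$
and if $c=(e+r)/2$ then $\Gamma$ is a center of the pair.
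\end{Lemma}
\proof We work near the generic point of $\Gamma$. The equations of the $S_j$
span an $r$-dimensional subspace of the conormal space, so $r\leq e$. Choose
generators $x_1,\dots,x_e$ of $\cI_\Gamma$ such that these equations lie in
$(x_1,\dots,x_r)+\cI_\Gamma^2$. The blow up of $\Gamma$ gives a divisor $F_1$
with $a(F_1)+1=e$ and $\ord_{F_1}S_j\geq1$. This settles the case $r=e$.

Let $r<e$. In the chart $x_i=x_ey_i$ $(i<e)$ of the blow up we have
$F_1=\{x_e=0\}$, and the equations lie in $x_e\cdot(y_1,\dots,y_r,x_e)$. Blow
up $\{y_1=\dots=y_r=x_e=0\}$, which is smooth of codimension $r+1$ and
dominates $\Gamma$. The resulting divisor $F$ has $a(F)=(e-1)+r$ and
$\ord_FS_j\geq2$. Thus $2c\leq\ord_F\sum c_jS_j\leq a(F)+1=e+r$, which gives
both assertions.
\eproof

\section{Existence of a section not vanishing on a center}

For a polynomial $p$ of degree $m\geq1$, let $\sigma(p)$ be the mean of its
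complex roots, counted with multiplicity. Thus
$p(t)=\alpha(t^m-m\sigma(p)t^{m-1}+\cdots)$.

\begin{Lemma}\label{mean}
Let $f:E\to W$ be a surjective morphism of projective varieties, with $E$
smooth and $m=\dim W\geq1$. Let $L$ be an ample Cartier divisor on $W$, with
Hilbert polynomial $p(t)=\chi(W,tL)$. Let $A$ be an effective Cartier divisor
on $E$ and $s$ an integer such that
\begin{itemize}
\item[i)] $\chi(E,A+tf^*L)=p(t)$ for all $t$,
\item[ii)] $A+sf^*L-K_E-\Delta$ is ample for some fractional boundary $\Delta$.
\end{itemize}
Then $\sigma(p)<s/2$.
\end{Lemma}
\proof Suppose first that $m=1$. Then $f$ factors through $\pi:E\to C$, where
$C$ is the normalization of $W$. Let $g$ be the genus of $C$ and $h=\deg L$.
The sheaf $\cF=\pi_*\cO_E(A)$ is torsion free, hence locally free, and it has a
nonzero section. For $t\gg0$, Theorem \ref{KV} and Riemann--Roch on $C$ give
$$p(t)=h^0(E,A+tf^*L)=h^0(C,\cF(tL))=(ht+1-g)\rk\cF+\deg\cF.$$
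The Hilbert polynomial of $W$ has leading coefficient $h$. So $\cF$ is a line
bundle, of degree $b\geq0$, and $\sigma(p)=(g-1-b)/h$.

Put $M=\omega_C\otimes\cF^{-1}$. By the Leray spectral sequence
$$0\neq H^1(C,\omega_C)\hookrightarrow H^1(E,\cO_E(A)\otimes\pi^*M).$$
If $\deg M\geq sh$, then $\pi^*M-sf^*L$ is nef, and the group on the right
vanishes by ii) and Theorem \ref{KV}. Therefore $\deg M<sh$, and
$$2h\,\sigma(p)=2g-2-2b\leq2g-2-b=\deg M<sh.$$

Now let $m\geq2$. Take $l$ with $lL$ very ample, a general $W'\in|lL|$, and
$E'=f^*W'$. By Bertini's theorems $W'$ is a variety, $E'$ is a smooth variety,
$A_{|E'}$ is an effective divisor and $\Delta_{|E'}$ is a fractional boundary.
The restriction sequences show that $E'\to W'$ satisfies i), with polynomial
$$p(t)-p(t-l)=\alpha ml\Big(t^{m-1}-(m-1)\big(\sigma(p)+l/2\big)t^{m-2}
+\cdots\Big).$$
Since $K_{E'}=(K_E+lf^*L)_{|E'}$, it satisfies ii) with $s+l$ in place of $s$.
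By induction on $m$ we get $\sigma(p)+l/2<(s+l)/2$.
\eproof

\remark For smooth $W$ the conclusion reads $(K_W-sL)\cdot L^{m-1}<0$. This
single inequality takes the place of the subadjunction formula.

\begin{Proposition}\label{main}
Let $D\equiv cH$ be an effective $\Q$-divisor with $(X,D)$ LC, and let $Z$ be a
center of $(X,D)$. If $c<\cod Z$ and $c<n-1$, then $Z\not\subset\Bs|H|$.
\end{Proposition}
\proof Put $m=\max\{\dim Z,1\}$, so that $c<n-m$.

\step1 {\it We single out one divisor over $Z$.}
Take a projective log resolution $\mu:Y\to X$ of $D$ and $\cI_Z$ carrying a
divisor that makes $Z$ a center. Write
$$K_Y=\mu^*K_X+\sum a_iE_i,\qquad\mu^*D=\sum d_iE_i,\qquad
\cI_Z\cdot\cO_Y=\cO_Y(-N),$$
where $\sum E_i$ has simple normal crossings and contains the exceptional locus
and the support of $N$. Let $I=\{i:d_i=a_i+1\}$. By the choice of $Y$, some
$E_i$ with $i\in I$ is a component of $N$.

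As $\cI_Z(lH)$ is globally generated for large $l$, the divisor
$\mu^*H-\delta N$ is nef for some rational $\delta>0$. There is also an
effective exceptional $\Q$-divisor $G$ with $\mu^*H-G$ ample, \cite[2.62]{KM}.
For rational $\eta\in(0,1)$ put
$$\Theta=(1-\eta)\delta N+\eta G=\sum\theta_iE_i.$$
Then $\Theta\geq0$ and $\mu^*H-\Theta$ is ample. For small $\eta$, the maximum
of $\theta_i/d_i$ over $i\in I$ is attained at a component of $N$, say
$E=E_0$. Ampleness is an open condition, so after increasing $\theta_0$ a
little we may assume that the maximum is attained only there. Put
$\lambda=\theta_0/d_0$ and
$$b_i=d_i-a_i+\epsilon(\theta_i-\lambda d_i),$$
where $\epsilon$ is a small rational number with $0<\epsilon<n-m-c$. Then
$b_0=1$, and $-a_i\leq b_i<1$ for $i\neq0$. Taking integral and fractional
parts, we obtain
$$\sum b_iE_i=E-A+\Delta.$$
Here $\Delta$ is a fractional boundary, $A$ is integral, and $E$ is a component
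of neither. Moreover $0\leq A\leq\sum a_iE_i$, so $A$ is effective and
exceptional. From
$K_Y+\sum b_iE_i=\mu^*(K_X+(1-\epsilon\lambda)D)+\epsilon\Theta$ we get
\begin{multline}\label{ample}
A+t\mu^*H-E-K_Y-\Delta\\
\equiv\big(t+n-2-(1-\epsilon\lambda)c-\epsilon\big)\mu^*H
+\epsilon(\mu^*H-\Theta),
\end{multline}
and this is ample for $t\geq2-m$.

\step2 {\it We compute the Hilbert polynomial of $W=\mu(E)\subset Z$.}
Let $p(t)=\chi(E,(A+t\mu^*H)_{|E})$, and let $t\geq2-m$ be an integer. By
(\ref{ample}), Theorem \ref{KV} applies to $A+t\mu^*H-E$ on $Y$ and, by
adjunction, to $(A+t\mu^*H)_{|E}$ on $E$. Hence the restriction
$$H^0(X,tH)=H^0(Y,A+t\mu^*H)\longrightarrow H^0(E,(A+t\mu^*H)_{|E})$$
is onto, and its target has dimension $p(t)$. Since $E$ is not a component of
$A$, its kernel consists of the sections vanishing on $W$. Thus
\begin{equation}\label{rank}
p(t)=\rk\big(H^0(X,tH)\to H^0(W,tH_{|W})\big)\qquad\text{for }t\geq2-m.
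\end{equation}
Taking $t\gg0$ we see that $p$ is the Hilbert polynomial of $(W,H_{|W})$. In
particular it has positive leading coefficient and degree $\dim W\leq m$.

\step3 {\it We locate the roots of $p$.}
Suppose that $Z\subset\Bs|H|$. Then $p(1)=0$ by (\ref{rank}). We claim that
\begin{equation}\label{roots}
\deg p=m\qquad\text{and}\qquad\sigma(p)>(2-m)/2.
\end{equation}
If $m=1$, then $p$ is linear with root $1$, and the claim holds. If $m\geq2$,
then (\ref{rank}) also gives $p(0)=1$, and $p(t)=0$ for the integers
$2-m\leq t<0$. Therefore
$$p(t)=R(t)\,(t-1)\prod_{j=1}^{m-2}(t+j),$$
where $\deg R\leq1$, $R(0)<0$, and $R(t)>0$ for large $t$. So $R$ is linear with
a positive root. Then $\deg p=m$, and the sum of the roots of $p$ exceeds
$-(m-1)(m-2)/2\geq m(2-m)/2$. This proves (\ref{roots}).

In particular $\dim W=m$. By Step 2 and (\ref{ample}), Lemma \ref{mean} applies
to $E\to W$, with the divisors $H_{|W}$, $A_{|E}$, $\Delta_{|E}$ and $s=2-m$.
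It gives $\sigma(p)<(2-m)/2$, contradicting (\ref{roots}).
\eproof

\section{Proof of the main Theorem}

By Lemma \ref{rr} the system $|H|$ is not empty. Put $B=\Bs|H|$ and let
$H_1,\dots,H_{n-1}\in|H|$ be general. By Bertini's theorem they are smooth and
meet transversally outside $B$.

\medskip
\proof (of Theorem 2) Suppose that $(X,H_1+\dots+H_{n-1})$ is not LC. Let $k$,
with $0\leq k\leq n-2$, be the largest integer such that $(X,H_1+\dots+H_k)$ is
LC. Let $\beta\in[0,1)$ be the largest number such that $(X,D)$ is LC, where
$$D=H_1+\dots+H_k+\beta H_{k+1}.$$
Computing on a log resolution, we see that $\beta$ is rational and that there
is a divisor $F$ with $\ord_FD=a(F)+1$ and $\ord_FH_{k+1}>0$. Its image $Z$ is
a center of $(X,D)$. This $F$ violates the LC inequality for
$H_1+\dots+H_{k+1}$, a divisor with simple normal crossings outside $B$. Hence
$Z\subset B$.

We have $D\equiv cH$ with $c=k+\beta<n-1$, so Proposition \ref{main} gives
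$\cod Z\leq c$. On the other hand, every subvariety of $B$ has codimension at
least $c$, by Lemma \ref{local}. It follows that
$$\cod Z=c=k\geq1,\qquad D=H_1+\dots+H_k.$$

Consider the scheme $T=H_1\cap\dots\cap H_k$. It is smooth of codimension $k$
outside $B$, and $\cod B\geq k$. So $T$ is a complete intersection, in
particular Cohen--Macaulay, and $Z$ is one of its irreducible components.

\medskip\noindent{\sc Claim} $T$ is normal.
\medskip

Otherwise, by Serre's criterion, the singular locus of $T$ contains a
subvariety $\Gamma$ with $\cod\Gamma=k+1$, and necessarily $\Gamma\subset B$.
Along $\Gamma$ the differentials of the equations of $H_1,\dots,H_k$ have rank
$r\leq k-1$. Lemma \ref{local} gives $k\leq(k+1+r)/2\leq k$, so $\Gamma$ is a
center of $(X,D)$. Since $c=k<\cod\Gamma$, this contradicts
Proposition \ref{main}. The claim is proved.

\medskip
By Kodaira vanishing $H^j(X,-jH)=0$ for $1\leq j\leq k$. The Koszul resolution
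$$0\to\cO_X(-kH)\to\dots\to\cO_X(-2H)^{\oplus\binom k2}\to
\cO_X(-H)^{\oplus k}\to\cI_T\to0$$
and its twist by $H$ therefore give
$$H^1(X,\cI_T)=0,\qquad h^0(X,\cI_T(H))\leq k.$$
By the first relation $T$ is connected. Being normal, it is reduced and
irreducible, so $T=Z\subset B$. Every section of $H$ then vanishes on the
scheme $T$, and the second relation gives $h^0(X,H)\leq k<n$. This contradicts
Lemma \ref{rr}.
\eproof

\proof (of Theorem 1) For $x\in B$ let $\rho(x)$ be the rank of the linear map
$$H^0(X,H)\to T_x^*X\otimes\cO_X(H)_{|x},\qquad u\mapsto du(x).$$
The members of $|H|$ singular at $x$ form a linear subspace of codimension
$\rho(x)$.

By Theorem 2 we may apply Lemma \ref{local} to $H_1+\dots+H_{n-1}$ and any
subvariety of $B$. It gives $2(n-1)\leq e+r\leq2e$, so $\dim B\leq1$. For a
point $e=n$, and we get $\rho\geq n-2\geq1$ everywhere on $B$. For a curve
$e=n-1$, and we get $\rho\geq n-1\geq2$ outside a finite subset of $B$.

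The members singular at some point of $B$ are thus covered by finitely many
proper linear subspaces of $|H|$, together with an algebraic family, of
dimension at most one, of subspaces of codimension at least two. They are not
dense in $|H|$. Hence the general member is smooth along $B$, and by Bertini's
theorem it is smooth elsewhere.
\eproof

\end{document}
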